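\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}

\title{\bf Fundamental Solutions for the Wave Equation\\ in de~Sitter Spacetime by the Method of Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}

\begin{abstract}
We give a short proof of the formulas of Yagdjian and Galstian for the fundamental solutions of $\partial_t^2-e^{2t}\Delta$ and for the solution of the Cauchy problem. With one additional variable, the formulas in all dimensions reduce to an identity for powers of $(e^{t+\alpha}-e^b)(e^{t-\alpha}-e^b)$. The $L^p-L^q$ decay estimates then follow from one pointwise bound for the kernels.
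\end{abstract}

\section{Introduction and Statement of Results}

This paper gives an elementary derivation of the fundamental solutions of the operator
\[
{\mathcal S}:=\partial_t^2-e^{2t}\Delta ,\qquad x\in\R^n,\quad t\in\R ,
\]
together with the representation formulas and decay estimates that come from them.

The de~Sitter line element $-dt^2+e^{2t}|dx|^2$ describes an exponentially expanding universe. A massless scalar field on this background obeys $u_{tt}+nu_t-e^{-2t}\Delta u=0$, and ${\mathcal S}$ is the principal part of that equation with time reversed. Its forward and backward light cones are
\[
D_\pm(x_0,t_0):=\big\{(x,t)\,;\ |x-x_0|\le\pm(e^t-e^{t_0})\big\}.
\]

The fundamental solutions supported in these cones were found by Yagdjian and Galstian \cite{YG}, following the treatment of the Tricomi operator in \cite{Y04}. The Klein--Gordon case is in \cite{YG09}. The proof in \cite{YG} starts from a Riemann function, which is checked by hypergeometric identities. It reaches the initial data through repeated integration by parts, and then passes to odd and to even dimensions in turn. Later Yagdjian \cite{Y15} verified the final formula by substitution, allowing also a mass term and a general spatial operator. This is the most direct earlier proof known to us. It removes the distinction between dimensions, but it requires the second derivatives of the hypergeometric kernel and the values of its first derivatives on the light cone. Its author describes these calculations as ``very long and tedious''.

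We avoid them by means of the following observation. If $X_0=e^t\cosh\alpha$ and $X_1=e^t\sinh\alpha$, then
\[
{\mathcal S}-\partial_\alpha^2=e^{2t}\big(\partial_{X_0}^2-\partial_{X_1}^2-\Delta\big).
\]
Hadamard's method of descent therefore suggests that the kernel is an integral over $\alpha$ of an elementary function of the Minkowski interval
\begin{equation}\label{rho}
\rho:=(X_0-e^b)^2-X_1^2=(e^{t+\alpha}-e^b)(e^{t-\alpha}-e^b).
\end{equation}
One substitution confirms this. It then suffices to test the resulting integral transform on monomials, for which the factorization (\ref{rho}) gives the answer at once. We need neither the Riemann function nor any differential equation for the kernel, and the hypergeometric function enters only through its defining series.

The ingredients have precedents. The variables $(t,\alpha)$ are Milne coordinates; Tolley and Turok \cite{TT} discuss their relation to de~Sitter fields and sum the flat propagator over boosts. Chu \cite{Chu} obtains de~Sitter Green's functions by integrating the flat one along a line transversal to the de~Sitter hyperboloid, and meets integrals of the same type as (\ref{inner}) below. The angular mean in (\ref{descent}) is Poisson's transmutation operator, and for $g(r)=\cos kr$ the right side of (\ref{descent}) is a classical type of integral for a cross product of Bessel functions. The formulas in the theorems below are due to \cite{YG}; what we contribute is their proof.

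\medskip
Throughout the paper we write
\[
\ell:=e^t-e^b,\qquad A:=(e^t+e^b)^2-r^2,\qquad D:=\ell^2-r^2,\qquad B:=A-D=4e^{t+b}.
\]
With $F$ denoting Gauss's hypergeometric function, the kernel is
\[
E(r,t;b):=\frac1{\sqrt A}\,F\Big(\frac12,\frac12;1;\frac DA\Big),\qquad |r|\le|\ell| .
\]
Let $E^w(x,r)$ be the distribution that solves $E^w_{rr}=\Delta E^w$, $E^w(x,0)=\delta(x)$, $E^w_r(x,0)=0$. It is smooth and even in $r$, and is supported in $|x|\le|r|$. The Heaviside function is denoted by $H$. The main theorem, which combines Theorems~0.1 and~0.2 of \cite{YG}, reads as follows.

\begin{theorem}\label{T1}
For every $n\ge1$ the distributions
\begin{equation}\label{Epm}
E_{\pm,n}(x,t;x_0,t_0):=2H\big(\pm(t-t_0)\big)\int_0^{|e^t-e^{t_0}|}E^w(x-x_0,r)\,E(r,t;t_0)\,dr
\end{equation}
are supported in $D_\pm(x_0,t_0)$ and satisfy ${\mathcal S}E_{\pm,n}=\delta(x-x_0,t-t_0)$. For $n=1$, the distribution $E_{\pm,1}$ is the function equal to $E(x-x_0,t;t_0)$ in $D_\pm(x_0,t_0)$ and to zero elsewhere.
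\end{theorem}

Next we consider the Cauchy problem
\begin{equation}\label{CP}
u_{tt}-e^{2t}\Delta u=f\quad(t\ge0),\qquad u(x,0)=\varphi_0(x),\qquad u_t(x,0)=\varphi_1(x).
\end{equation}
Let $v_\psi(\cdot,r):=E^w(\cdot,r)*\psi$ be the solution of $v_{rr}=\Delta v$ with data $(\psi,0)$. For $n=1$ it equals $\frac12[\psi(x+r)+\psi(x-r)]$. For odd $n\ge3$ and for even $n$, respectively, it is given by the classical formulas
\begin{align}
v_\psi(x,r)&=\partial_r\Big(\frac1r\partial_r\Big)^{\frac{n-3}2}\frac{r^{n-2}}{\omega_{n-1}(n-2)!!}\int_{S^{n-1}}\psi(x+ry)\,dS_y ,\nonumber\\
v_\psi(x,r)&=\partial_r\Big(\frac1r\partial_r\Big)^{\frac{n-2}2}\frac{2r^{n-1}}{\omega_{n}(n-1)!!}\int_{|y|<1}\frac{\psi(x+ry)}{\sqrt{1-|y|^2}}\,dy ,\label{even}
\end{align}
where $\omega_k$ is the area of $S^k$. The next statement contains Theorems~0.3--0.6 of \cite{YG}.

\begin{theorem}\label{T2}
Let $\varphi_0,\varphi_1\in C^\infty(\R^n)$ and $f\in C^\infty(\R^n\times[0,\infty))$; for $n=1$ it is enough that $f\in C^2$. Then (\ref{CP}) has exactly one $C^2$ solution, namely
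\begin{align}
u(x,t)={}&2\int_0^tdb\int_0^{e^t-e^b}v_{f(\cdot,b)}(x,r)E(r,t;b)\,dr+e^{-t/2}v_{\varphi_0}(x,e^t-1)\nonumber\\
&+2\int_0^{e^t-1}\big[v_{\varphi_0}(x,r)K_0(r,t)+v_{\varphi_1}(x,r)K_1(r,t)\big]\,dr ,\label{rep}
\end{align}
where $K_1(r,t):=E(r,t;0)$ and $K_0(r,t):=-\partial_bE(r,t;b)|_{b=0}$. For $0\le r<e^t-1$, with $A$ and $D$ taken at $b=0$,
\begin{equation}\label{K0}
K_0(r,t)=\frac{(e^{2t}-1-r^2)F\big(-\frac12,\frac12;1;\frac DA\big)-2(e^t-1)F\big(\frac12,\frac12;1;\frac DA\big)}{2D\sqrt A}\,.
\end{equation}
\end{theorem}

Finally, we recover the decay estimates of Sections~7--10 of \cite{YG}. Here $\|\cdot\|_p$ is the norm of $L^p(\R^n_x)$.

\begin{theorem}\label{T3}
Let $u$ be as in Theorem~\ref{T2}, and put $d:=\frac1p-\frac1q$. The following estimates hold for all $t>0$ for which their right sides are finite.

{\rm (i)} If $n\ge2$, $1<p\le2$, $\frac1p+\frac1q=1$, and $\frac{n+1}2d\le2s\le nd<2s+1$, then
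\begin{align*}
\|(-\Delta)^{-s}u(\cdot,t)\|_q\le{}&Ce^{(2s-nd)t}\int_0^t(1+t-b)\|f(\cdot,b)\|_p\,db\\
&+C(e^t-1)^{2s-nd}\big\{\|\varphi_0\|_p+(1+t)(1-e^{-t})\|\varphi_1\|_p\big\}.
\end{align*}

{\rm (ii)} If $n=1$, $1\le p\le q\le\infty$, and $d<\frac12$, then
\begin{align*}
\|u(\cdot,t)\|_q\le{}&Ce^{-td}\int_0^t(1+t-b)\|f(\cdot,b)\|_p\,db+e^{-t/2}\|\varphi_0\|_q\\
&+C(e^t-1)^{1-d}e^{-t}\big\{\|\varphi_0\|_p+(1+t)\|\varphi_1\|_p\big\}.
\end{align*}
\end{theorem}

\begin{remark}\rm
We have corrected two misprints in the arXiv text of \cite{YG}. There $E_{-,n}$, $n>1$, carries the opposite sign, which would give ${\mathcal S}E_{-,n}=-\delta$. Also, (\ref{even}) appears there with $\omega_{n-1}$ in place of $\omega_n$; the constant is determined by taking $\psi=1$.
\end{remark}

Section~\ref{S1} contains the descent formula and the whole proof of Theorem~\ref{T1}. In Section~\ref{S2} we solve the Cauchy problem. The closed form (\ref{K0}) and the bounds for the kernels are obtained in Section~\ref{S3}, and the decay estimates in Section~\ref{S4}. No result of \cite{YG,Y15} is used.

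\section{Fundamental Solutions. Proof of Theorem~\ref{T1}}\label{S1}

Write $\M[h]:=\frac2\pi\int_0^{\pi/2}h(\theta)\,d\theta$. The Wallis integrals $c_j:=\M[\sin^{2j}\theta]$ satisfy
\begin{equation}\label{wallis}
c_0=1,\qquad 2j\,c_j=(2j-1)\,c_{j-1},
\end{equation}
so $c_j=(\frac12)_j/j!$. Put
\[
Q:=A-D\sin^2\theta=B+D\cos^2\theta=A\cos^2\theta+B\sin^2\theta .
\]
For $|r|\le|\ell|$ we have $0\le D<A$, and termwise integration of the binomial series gives
\begin{equation}\label{mean}
\M[Q^{-\gamma}]=A^{-\gamma}F\Big(\gamma,\frac12;1;\frac DA\Big);\qquad\mbox{in particular,}\quad E=\M[Q^{-1/2}].
\end{equation}
The last expression is smooth on the larger set $|r|<e^t+e^b$. At $|r|=|\ell|$ it equals $A^{-1/2}=\frac12e^{-(t+b)/2}$.

For an even continuous function $g$ on $\R$ and for all $t,b\in\R$ define
\begin{equation}\label{T}
Tg(t,b):=2\int_0^{\ell}E(r,t;b)g(r)\,dr=2\ell\int_0^1E(\ell y,t;b)g(\ell y)\,dy .
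\end{equation}

\begin{lemma}\label{L1}
With $\rho$ given by (\ref{rho}),
\begin{equation}\label{descent}
Tg(t,b)=\int_0^{t-b}\M\big[g(\sqrt\rho\,\sin\theta)\big]\,d\alpha .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
We have $\rho=\ell^2-B\sinh^2(\alpha/2)$. Both sides of (\ref{descent}) change sign when $t$ and $b$ are interchanged, so let $t>b$. Then $\rho$ decreases from $\ell^2$ to $0$ as $\alpha$ runs over $[0,t-b]$. Setting $r=\sqrt\rho\sin\theta$ and changing the order of integration, we write the right side as
\begin{equation}\label{inner}
\int_0^\ell g(r)\,\bigg(\frac2\pi\int_{\alpha>0,\ \rho>r^2}\frac{d\alpha}{\sqrt{\rho-r^2}}\bigg)\,dr .
\end{equation}
In the inner integral substitute $\sqrt B\sinh(\alpha/2)=\sqrt D\cos\theta$, $0<\theta<\pi/2$. Then $\sqrt{\rho-r^2}=\sqrt D\sin\theta$ and $\sqrt B\cosh(\alpha/2)=\sqrt Q$, whence $d\alpha/\sqrt{\rho-r^2}=-2\,d\theta/\sqrt Q$. By (\ref{mean}) the expression in parentheses is $2E(r,t;b)$. \hfill$\square$

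\begin{proposition}\label{P}
If $g\in C^2(\R)$ is even, then $Tg\in C^2(\R^2)$ and
\[
\partial_t^2\,Tg=e^{2t}\,T(g''),\qquad Tg\big|_{t=b}=0,\qquad\partial_tTg\big|_{t=b}=g(0).
\]
\end{proposition}

\noindent{\bf Proof.}
The regularity and the values at $t=b$ are read off from the last integral in (\ref{T}), since $E(0,b;b)=\frac12e^{-b}$. The same integral shows that $T:C^k(\R)\to C^k(\R^2)$ is continuous for locally uniform convergence of derivatives up to order $k$. By Weierstrass's theorem, even polynomials are dense among even $C^2$ functions. So it is enough to prove the differential equation for $g=r^{2j}$. In that case Lemma~\ref{L1} reads
\[
T(r^{2j})=c_j\int_0^{t-b}\rho^j\,d\alpha .
\]
For $j=0$ this is $t-b$, and the equation holds. For $j\ge1$ let $W:=\rho^j$. By (\ref{rho}), $W=h(t+\alpha)h(t-\alpha)$ with $h(z)=(e^z-e^b)^j$. Hence
\[
W_{tt}-W_{\alpha\alpha}=4h'(t+\alpha)h'(t-\alpha)=4j^2e^{2t}\rho^{j-1}.
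\]
The function $W$ vanishes along $\alpha=t-b$, so $W_t=-W_\alpha$ there. Also $W_\alpha=0$ at $\alpha=0$. Therefore
\begin{align*}
\partial_t^2\int_0^{t-b}W\,d\alpha&=W_t\big|_{\alpha=t-b}+\int_0^{t-b}W_{tt}\,d\alpha\\
&=\int_0^{t-b}(W_{tt}-W_{\alpha\alpha})\,d\alpha=4j^2e^{2t}\int_0^{t-b}\rho^{j-1}\,d\alpha .
\end{align*}
Multiply by $c_j$. Since $4j^2c_j=2j(2j-1)c_{j-1}$ by (\ref{wallis}), we obtain $\partial_t^2T(r^{2j})=e^{2t}\,T\big(2j(2j-1)r^{2j-2}\big)$, as required. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{T1}.}
We may take $x_0=0$. For $\psi\in C_0^\infty(\R^n)$ the function $g_\psi(r):=\langle E^w(\cdot,r),\psi\rangle$ is smooth and even, with $g_\psi''=g_{\Delta\psi}$ and $g_\psi(0)=\psi(0)$. By Proposition~\ref{P}, the function $G_\psi(t):=Tg_\psi(t,t_0)$ satisfies
\[
G_\psi''=e^{2t}G_{\Delta\psi},\qquad G_\psi(t_0)=0,\qquad G_\psi'(t_0)=\psi(0).
\]
The pairing of (\ref{Epm}) with $\psi$ is $\pm H(\pm(t-t_0))G_\psi(t)$. Thus, for $\chi\in C_0^\infty(\R)$,
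\[
\big\langle{\mathcal S}E_{\pm,n},\psi(x)\chi(t)\big\rangle=\int_{t_0}^{\pm\infty}\big(G_\psi\chi''-G_\psi''\chi\big)\,dt=\psi(0)\chi(t_0).
\]
Such products span a dense subspace of $C_0^\infty(\R^{n+1})$, so ${\mathcal S}E_{\pm,n}=\delta(x,t-t_0)$. The support property is inherited from $E^w$. For $n=1$ we have $2g_\psi(r)=\psi(r)+\psi(-r)$, which gives the last assertion because $E$ is even in $r$. \hfill$\square$

\section{Application to the Cauchy Problem}\label{S2}

We prove Theorem~\ref{T2}, leaving (\ref{K0}) to the next section. Put
\[
U_\psi(x,t,b):=T\big(v_\psi(x,\cdot)\big)(t,b).
\]
By (\ref{T}), this function is as smooth as $v_\psi$, jointly with any parameters, and $\Delta$ commutes with $T$. Since $\partial_r^2v_\psi=\Delta v_\psi$, Proposition~\ref{P} gives, for every $b$,
\begin{equation}\label{U}
{\mathcal S}U_\psi=0,\qquad U_\psi\big|_{t=b}=0,\qquad\partial_tU_\psi\big|_{t=b}=\psi .
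\end{equation}

{\sl Second datum.} By (\ref{U}), $U_{\varphi_1}(x,t,0)$ solves ${\mathcal S}u=0$ with data $(0,\varphi_1)$.

\smallskip
{\sl Source term.} Let $u=\int_0^tU_{f(\cdot,b)}(x,t,b)\,db$. Under either hypothesis on $f$, the integrand is $C^2$ in $(x,t,b)$. By (\ref{U}),
\[
u_t=\int_0^t\partial_tU_{f(\cdot,b)}\,db,\qquad u_{tt}=f+\int_0^t\partial_t^2U_{f(\cdot,b)}\,db=f+e^{2t}\Delta u ,
\]
and both data of $u$ vanish.

\smallskip
{\sl First datum.} Let $U=U_{\varphi_0}$. Differentiating the two initial conditions in (\ref{U}) along the diagonal $t=b$, we find there
\[
-U_b=U_t=\varphi_0,\qquad -U_{bt}=U_{tt}=e^{2t}\Delta U=0 .
\]
Hence $-U_b(x,t,0)$ solves ${\mathcal S}u=0$ with data $(\varphi_0,0)$. Since $2e^bE(\ell,t;b)=e^{(b-t)/2}$, the first integral in (\ref{T}) gives
\[
-U_b(x,t,0)=e^{-t/2}v_{\varphi_0}(x,e^t-1)+2\int_0^{e^t-1}v_{\varphi_0}(x,r)K_0(r,t)\,dr .
\]
The sum of the three solutions is (\ref{rep}).

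\smallskip
{\sl Uniqueness.} This is the usual energy argument. Let $u$ be a real $C^2$ solution of ${\mathcal S}u=0$ with zero data, and let $w:=e^{-2t}u_t^2+|\nabla u|^2$. Then $w_t\le2\,{\rm div}(u_t\nabla u)$ and $2|u_t\nabla u|\le e^tw$. So for every $(x_0,t_0)$ the integral of $w$ over the ball $|x-x_0|\le e^{t_0}-e^t$ is nonincreasing on $0\le t\le t_0$. It vanishes at $t=0$, and thus $u=0$. \hfill$\square$

\section{Some Properties of the Kernels}\label{S3}

Let $t>b$ and $0\le r\le\ell$. By (\ref{mean}),
\begin{equation}\label{K}
K(r,t;b):=-\partial_bE=\tfrac12\M\big[Q_b\,Q^{-3/2}\big],\qquad Q_b=B-2e^b\ell\cos^2\theta .
\end{equation}
From $D\cos^2\theta=Q-B$ and $D\sin^2\theta=A-Q$ we get
\[
\partial_\theta\frac{D\sin\theta\cos\theta}{\sqrt Q}=\frac{(2Q-A-B)Q+(Q-B)(A-Q)}{Q^{3/2}}=Q^{1/2}-AB\,Q^{-3/2}.
\]
Integration yields a classical relation between complete elliptic integrals,
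\begin{equation}\label{ell}
B\,\M[Q^{-3/2}]=A^{-1}\M[Q^{1/2}].
\end{equation}
It gives both the closed form of $K_0$ and the bounds that we need.

\medskip
\noindent{\bf Completion of the proof of Theorem~\ref{T2}.}
We have
\[
DQ_b=BD-2e^b\ell(Q-B)=B(e^{2t}-e^{2b}-r^2)-2e^b\ell\,Q .
\]
Hence, by (\ref{K}) and (\ref{ell}),
\[
2DK=(e^{2t}-e^{2b}-r^2)A^{-1}\M[Q^{1/2}]-2e^b\ell\,\M[Q^{-1/2}].
\]
At $b=0$ this is (\ref{K0}), by (\ref{mean}) with $\gamma=\mp\frac12$. \hfill$\square$

\medskip
Formula (\ref{K}) also shows that the singularity of (\ref{K0}) at $r=e^t-1$ is removable. The next lemma replaces the division into zones and the hypergeometric asymptotics of \cite{YG}. The sign of $K_0$ was noted earlier in \cite[Remark~5]{PT}.

\begin{lemma}\label{L2}
For $t>b$ and $0\le r\le\ell$,
\[
0<K(r,t;b)\le\frac1{2\sqrt A},\qquad 0<E(r,t;b)\le\frac{1+\frac12(t-b)}{\sqrt A}\,.
\]
\end{lemma}

\noindent{\bf Proof.}
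Since $0<Q_b\le B$ and $Q\le A$, formulas (\ref{K}) and (\ref{ell}) give $0<2K\le A^{-1}\M[Q^{1/2}]\le A^{-1/2}$. Next let $b_*:=\ln(e^t-r)\in[b,t]$, the value of $b$ at which $\ell=r$. Then
\[
E(r,t;b)=A^{-1/2}\big|_{b=b_*}+\int_b^{b_*}K(r,t;\beta)\,d\beta .
\]
The second bound now follows from the first, because $A$ increases with $b$. \hfill$\square$

\section{$L^p-L^q$ Decay Estimates. Proof of Theorem~\ref{T3}}\label{S4}

Let $t>b$. For $r=\ell y$, $0\le y<1$, we have $A\ge e^{2t}(1-y^2)$. The integral $\int_0^1y^a(1-y^2)^{-\kappa/2}dy$ converges when $a>-1$ and $1\le\kappa<2$. For such $a$ and $\kappa$, Lemma~\ref{L2} therefore gives
\begin{equation}\label{int}
\begin{aligned}
\Big(\int_0^\ell r^aK^\kappa\,dr\Big)^{1/\kappa}&\le Ce^{-t}\ell^{(1+a)/\kappa},\\
\Big(\int_0^\ell r^aE^\kappa\,dr\Big)^{1/\kappa}&\le C(1+t-b)\,e^{-t}\ell^{(1+a)/\kappa}.
\end{aligned}
\end{equation}
At $b=0$ these are bounds for $K_0$ and $K_1$.

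\smallskip
(i) As in \cite{YG}, we use the standard estimate for the flat wave equation \cite{Br,Pe}: if $n\ge2$, $1<p\le2$, $\frac1p+\frac1q=1$, and $\frac{n+1}2d\le2s\le nd$, then
\[
\|(-\Delta)^{-s}v_\psi(\cdot,r)\|_q\le Cr^{2s-nd}\|\psi\|_p,\qquad r>0 .
\]
Put $a:=2s-nd\in(-1,0]$. We apply Minkowski's inequality to (\ref{rep}), then this estimate, and then (\ref{int}) with $\kappa=1$. The result is
\begin{align*}
\|(-\Delta)^{-s}u(\cdot,t)\|_q\le{}&C\int_0^t(1+t-b)e^{-t}(e^t-e^b)^{1+a}\|f(\cdot,b)\|_p\,db\\
&+Ce^{-t/2}(e^t-1)^a\|\varphi_0\|_p\\
&+Ce^{-t}(e^t-1)^{1+a}\big\{\|\varphi_0\|_p+(1+t)\|\varphi_1\|_p\big\}.
\end{align*}
This implies (i), since $e^{-t}(e^t-e^b)^{1+a}\le e^{at}$ and $e^{-t}(e^t-1)=1-e^{-t}\le1$.

\smallskip
(ii) For $n=1$ each integral over $r$ in (\ref{rep}) is a convolution in $x$ with $E$, $K_0$, or $K_1$, cut off to $|x|\le\ell$. We apply Young's inequality with $1/\kappa=1-d>\frac12$, and (\ref{int}) with $a=0$. In the source term we use $e^{-t}\ell^{1-d}\le e^{-td}$. The remaining term $e^{-t/2}v_{\varphi_0}(\cdot,e^t-1)$ has norm at most $e^{-t/2}\|\varphi_0\|_q$. This proves (ii). \hfill$\square$

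\end{document}
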